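# The Morse–Sard problem for differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whitney's function that is not constant on an arc of critical points obstructs every extension of Stokes' theorem to nonsmooth arcs. By Morse's theorem the obstruction disappears for functions of class $C^m$ on $\mathbb R^m$. We settle the corresponding question for $n$-dimensional domains. For $2\le n\le m-2$ the obstruction survives in class $C^\infty$: there are a smooth form $\omega$ and an embedded disk, smooth except at one point, such that $d\omega$ vanishes to infinite order on the disk while $\omega$ has integral 1 over its boundary. We determine exactly which Denjoy–Carleman classes contain such examples. If $d\omega$ is only required to vanish on the disk, they are the nonquasianalytic classes. If it must vanish to infinite order, the threshold is the Gevrey exponent $1+1/m$.

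## 1. Introduction

Every extension of Stokes' formula
$$\int_{\partial K}\omega=\int_K d\omega$$
to nonsmooth $n$-dimensional domains $K\subset\mathbb R^m$ has a consequence that can be stated without defining the right side. If $\partial K$ is smooth, it should be true that
$$d\omega=0\ \text{ at each point of }K\quad\Longrightarrow\quad\int_{\partial K}\omega=0.\tag{$*$}$$

For $n=1$ this says that a function is constant on a connected set of critical points. Whitney [20] showed that it can fail in class $C^{m-1}$, and Morse [16] proved it in class $C^m$. Harrison [10] took Whitney's example as marking the limits of any generalized Stokes theorem. Her theory is organized around a duality in which more derivatives of the form pay for a rougher domain. The case $n=1$ suggests that finitely many derivatives are enough to secure $(*)$ on all domains. We show that this is false in every intermediate dimension, and we find the amount of smoothness that is actually needed.

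Let $\Gamma\subset\mathbb R^m$ be a closed oriented real-analytic $(n-1)$-manifold. A compact set $K\supset\Gamma$ *spans* $\Gamma$ if $[\Gamma]=0$ in $H_{n-1}(U;\mathbb R)$ for every open $U\supset K$. The support of any continuous chain bounded by $\Gamma$ spans $\Gamma$. A *nearly smooth disk* is a topologically embedded closed $n$-disk $D$ with real-analytic boundary that is a $C^\infty$ submanifold except at one interior point $p$. A form is *flat* on $K$ if all derivatives of its coefficients, including those of order zero, vanish on $K$.

Smoothness beyond $C^\infty$ is measured by a sequence $1\le\nu_1\le\nu_2\le\cdots$ with $\nu_k^{1/k}$ bounded. Put $M_0=1$ and $M_k=\nu_1\cdots\nu_k$. The *Denjoy–Carleman class* $\mathcal C_M$ consists of the smooth functions that satisfy, on each compact set and for some $A$ and $B$,
$$|\partial^af|\le AB^k\,k!\,M_k,\qquad k=|a|.$$
It is closed under products, differentiation and composition with analytic maps [3]. It is *quasianalytic* if $\sum 1/(k\nu_k)=\infty$, and otherwise it contains cutoff functions [13, §1.3]. The *Gevrey class* of exponent $s>1$ is given by $\nu_k=k^{s-1}$.

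Throughout, $\omega$ is an $(n-1)$-form on $\mathbb R^m$.

**Theorem 1 (critical sets).** *Let $2\le n\le m-2$.*

(a) *If $\mathcal C_M$ is quasianalytic, $\omega\in\mathcal C_M$, and $d\omega$ vanishes on a set spanning $\Gamma$, then $\int_\Gamma\omega=0$.*

(b) *If $\mathcal C_M$ is not quasianalytic, there are $\omega\in\mathcal C_M$ and a nearly smooth disk $D$ such that $d\omega$ vanishes on $D$ and $\int_{\partial D}\omega=1$.*

Integrals over fractal domains depend on derivatives of the integrand. For integration theory it is therefore more important to know what happens when $d\omega$ is flat. The answer is different, and it involves the ambient dimension.

**Theorem 2 (flat sets).** *Let $2\le n\le m-2$.*

(a) *If $\sum\nu_k^{-m}=\infty$, $\omega\in\mathcal C_M$, and $d\omega$ is flat on a set spanning $\Gamma$, then $\int_\Gamma\omega=0$.*

(b) *If $\sum\nu_k^{-m}<\infty$, there are a compactly supported $\omega\in\mathcal C_M$ and a nearly smooth disk $D$ such that $d\omega=0$ in a neighborhood of $D\setminus\{p\}$ and $\int_{\partial D}\omega=1$. In particular $d\omega$ is flat on $D$.*

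For Gevrey classes, case (a) is $s\le 1+1/m$. So Morse's threshold of $m$ derivatives is replaced by the Gevrey exponent $1+1/m$. The duality between dimension and smoothness persists on this scale.

**Theorem 3 (dimension and smoothness).** *Let $2\le n\le m-2$, $d>0$ and $s=1+1/d$.*

(a) *If $\omega$ has Gevrey exponent $s$, and $d\omega$ is flat on a set of lower box dimension less than $d$ spanning $\Gamma$, then $\int_\Gamma\omega=0$.*

(b) *If $n+1\le d<m$, then Theorem 2(b) holds in the Gevrey class of exponent $s$ with a disk of box dimension $d$.*

The restriction on $n$ is necessary. For $n=1$ there is Morse's theorem. For $n=m$, a spanning set contains the region bounded by $\Gamma$, so $(*)$ is classical. For $n=m-1$ we show in §2 that $(*)$ holds in class $C^{1,1}$. The first case of the new phenomenon is thus a 1-form on $\mathbb R^4$.

**Historical comments.** The case $n=1$ was refined by Bates [2] and Norton [17]. The positive theories of Whitney [21], Harrison and Norton [11], Harrison [10] and Züst [22] impose metric conditions on the domain. Brasselet and Pflaum [4] proved a de Rham theorem for jets of forms along subanalytic sets. Del Nin and Wu [6] used the Morse–Sard theorem to approximate planar divergence-free fields that vanish on rough sets. The closest counterexample known to us is Julia's [14], in which circulation is lost along a surface in $\mathbb R^3$. The form there is only continuous on its exceptional set.

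Two ideas are borrowed. The first is that iterating a stretching map produces exponentially long cycles. It appears in fast dynamos [1] and in the large spanning disks of Hass, Snoeyink and Thurston [12]. The second is that Hadamard's inequality bounds the minors of a boundary matrix exponentially, as in estimates of torsion [15]. Such large minors do not occur for graphs or in codimension one [7], which explains the range of $n$. Theorem 1(a) is a short consequence of known results on o-minimality. We have not found the other statements in the literature.

## 2. Fillings near a compact set

We write $\mathbf M$ for mass and $\|\cdot\|_1$ for the sum of the absolute values of the coefficients of a cubical chain. The letter $C$ denotes constants that may change from line to line. Let $N(K,\varepsilon)$ be the least number of $\varepsilon$-balls needed to cover $K$.

**Lemma 1.** *Let $K$ span $\Gamma$. There are constants $L,C$ and integers $b_j\ge0$ with*
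$$\sum_{j\ge0}b_j2^{-jm}<\infty,\qquad b_j\le C\,N(K,2^{-j}),$$
*such that for each $j$ the cycle $\Gamma$ bounds a real normal current of mass at most $Ce^{Cb_j}$ supported within distance $L2^{-j}$ of $K$.*

*Proof.* Put $\varepsilon=2^{-j}$ and use the cubical grid of side $\varepsilon$. The cycle $\Gamma$ bounds a smooth real chain in the $\varepsilon$-neighborhood of $K$. Apply the deformation theorem [8, 4.2.9] to this chain. It gives a cubical $n$-chain $P$ and a normal $n$-current $Q$, both supported within $L_0\varepsilon$ of $K$, where $L_0=L_0(m)$, such that
$$\Gamma=z+\partial Q,\qquad z=\partial P,\qquad \mathbf M(z)+\mathbf M(Q)\le C\,\mathbf M(\Gamma).$$
There is no bound on the mass of $P$, so we must replace it.

Let $N$ be the union of the closed grid cubes that meet the closed $L_0\varepsilon$-neighborhood of $K$. Let $N'$ be the union of the other cubes, and let $b=b_j$ be the number of cells of $I=N\cap N'$. Each cell of $I$ is a face of a cube contained in the shell
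$$L_0\varepsilon<\operatorname{dist}(x,K)\le(L_0+2\sqrt m)\varepsilon .$$
As $j$ varies these shells have bounded overlap and lie in a bounded set. This gives both estimates for $b_j$.

Push $z$ onto a face of a large cube, then onto a face of that face, and so on. This produces a cubical chain $S$ with $\partial S=z$ and
$$\|S\|_1\le C\varepsilon^{-1}\|z\|_1\le C\varepsilon^{-n}.$$
Write $S=S_1+S_2$ with $S_1$ in $N$ and $S_2$ in $N'$. The cycle
$$y=\partial(P-S_1)=\partial S_2$$
lies in $I$ and bounds in both $N$ and $N'$. Since $H_n(\mathbb R^m)=0$, the Mayer–Vietoris sequence shows that $y$ bounds in $I$.

Solve $\partial F=y$ in $I$ by Cramer's rule, using a maximal nonsingular square submatrix of the boundary matrix. Its determinant is a nonzero integer. Each column has at most $2n$ nonzero entries, all equal to $\pm1$, so by Hadamard's inequality the cofactors are at most $(2n)^{b/2}$. Hence
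$$\|F\|_1\le b(2n)^{b/2}\|y\|_1\le C\,b(2n)^{b/2}\varepsilon^{-n}.$$
The current $Q+S_1+F$ has the required properties. ∎

**Proof of Theorems 2(a) and 3(a).** Let $d\omega\in\mathcal C_M$ be flat on a set $K$ spanning $\Gamma$. By Taylor's formula there are $A,B\ge1$ such that, within distance $L2^{-j}$ of $K$,
$$|d\omega|\le A(B2^{-j})^kM_k\qquad\text{for all }j,k\ge0 .$$
Let $k_j$ be the number of indices $k$ with $\nu_k\le2^j/(eB)$. Then $|d\omega|\le Ae^{-k_j}$ there, and Lemma 1 gives
$$\Bigl|\int_\Gamma\omega\Bigr|\le C\exp(Cb_j-k_j).\tag{1}$$
Interchanging the order of summation shows that $\sum_jk_j2^{-jm}\ge C^{-1}\sum_k\nu_k^{-m}$.

In Theorem 2(a) this sum is infinite, whereas $\sum_j(Cb_j+j)2^{-jm}$ is finite. So $k_j\ge Cb_j+j$ for infinitely many $j$, and (1) forces the integral to vanish.

In Theorem 3(a) we have $k_j\ge C^{-1}2^{jd}$ for large $j$. For some $d'<d$ we also have $b_j\le C2^{jd'}$ infinitely often. Again (1) applies. ∎

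**Proof of Theorem 1(a).** We use two published results.

- For a quasianalytic class $\mathcal C_M$, the restrictions of its members to compact cubes are definable in an o-minimal structure [19].
- A compact set definable in an o-minimal structure has a finite triangulation whose triangulating homeomorphism is $C^1$ on each closed simplex. The triangulation can be made compatible with a given definable subset [5].

Let $Z$ be the zero set of $d\omega$ in a cube containing the spanning set. Both $Z$ and $\Gamma$ are definable, so we may triangulate the pair in this way. As $Z$ is a retract of one of its neighborhoods, $\Gamma$ bounds in $Z$. It therefore bounds a chain of $C^1$ simplices in $Z$, and the classical Stokes theorem finishes the proof. ∎

**Codimension one.** Here a standard truncation argument suffices.

**Proposition 1.** *Let $n=m-1\ge2$. If $\omega\in C^{1,1}$ and $d\omega$ vanishes on a set $K$ spanning $\Gamma$, then $\int_\Gamma\omega=0$.*

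*Proof.* We may assume that $\omega$ has compact support. Let $\eta$ be the Biot–Savart 1-form of $\Gamma$. It is locally integrable, it is smooth and closed off $\Gamma$, and its periods are linking numbers with $\Gamma$. With the appropriate sign, $\int_\Gamma\omega=\int\eta\wedge d\omega$.

Since $K$ spans $\Gamma$, loops in $\mathbb R^m\setminus K$ have linking number zero. So $\eta=df$ on $\mathbb R^m\setminus K$. Let $f_R$ be the truncation of $f$ to $[-R,R]$. Let $\chi_\varepsilon$ be a $(1/\varepsilon)$-Lipschitz cutoff that is 0 within $\varepsilon$ of $K$ and 1 beyond distance $2\varepsilon$. Because $|d\omega|\le C\operatorname{dist}(\cdot,K)$,
$$\Bigl|\int\chi_\varepsilon\,df_R\wedge d\omega\Bigr|=\Bigl|\int f_R\,d\chi_\varepsilon\wedge d\omega\Bigr|\le CR\,\operatorname{vol}\{0<\operatorname{dist}(\cdot,K)\le2\varepsilon\}.$$
Let $\varepsilon\to0$ and then $R\to\infty$, using dominated convergence. ∎

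Class $C^1$ is not enough. Rotate Whitney's planar example about an axis and multiply his function by the volume form of $S^{m-2}$.

## 3. A periodic model

Both counterexamples come from a closed form on a cyclic cover that decays exponentially in one direction. Such a form exists because the Alexander polynomial of the figure-eight knot has real roots other than 1. Put $\mu=(3+\sqrt5)/2$.

**Lemma 2.** *Let $2\le n\le m-2$, and let $\mathcal C_M$ be nonquasianalytic. There are*

- *a bounded open set $Y\subset\mathbb R^{m-1}$ and an infinite cyclic cover $\pi:\widetilde Y\to Y$, with generating deck transformation $g$;*
- *a real-analytic function $\tau$ on $\widetilde Y$ with $\tau\circ g=\tau+1$;*
- *a closed $(n-1)$-form $\alpha$ on $\widetilde Y$, of class $\mathcal C_M$, with $g^*\alpha=\mu^{-1}\alpha$;*
- *a smooth submanifold $W\subset\widetilde Y$ diffeomorphic to $S^{n-1}\times[0,\infty)$, with real-analytic boundary and $\int_{\partial W}\alpha=1$.*

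*They can be chosen so that $\pi(W)$ is relatively compact in $Y\cap(\mathbb R^{n+1}\times0)$ and $\tau:W\to[1,\infty)$ is proper.*

*Proof.* It suffices to treat $m-1=n+1$ and then take the product with a ball.

The figure-eight knot is fibered [18, Ch. 10]. The fiber $\Sigma$ is a torus with one boundary circle. The monodromy $\phi$ is the identity near $\partial\Sigma$ and has eigenvalues $\mu^{\pm1}$ on $H^1(\Sigma;\mathbb R)$. Choose a short open arc $J\subset\partial\Sigma$, and put $\Sigma'=\operatorname{int}\Sigma\cup J$.

In the solid torus around the knot, the meridian disks over $J$ form a ball. Its complement in $S^3$ is also a ball. The mapping torus $E$ of $\phi|\Sigma'$ is a relatively open subset of this second ball, and it meets the boundary in $J\times S^1$. So we may realize $E$ as a bounded, relatively open subset of $\mathbb R^2\times[0,\infty)$ that meets the boundary plane in $J\times S^1$. Arrange that $E$ and its fibration are products near this plane. Now spin about the plane:
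$$Y=\{(x,y)\in\mathbb R^2\times\mathbb R^{n-1}:(x,|y|)\in E\}.$$
This open set fibers over the circle. The fiber $F$ is $\Sigma'\times S^{n-2}$ with the spheres over $J$ collapsed to points. Its cyclic cover is $\widetilde Y=F\times\mathbb R$, with $g(x,v)=(\phi x,v+1)$.

Since $H^1(\Sigma,\bar J)\cong H^1(\Sigma)$, there are a closed, nonexact 1-form $a$ and a function $f$ on $\Sigma$, both zero near $\bar J$, with
$$\phi^*a=\mu^{-1}a+df.$$
Choose a smooth function $c$ on $\Sigma'\times\mathbb R$, zero near $J\times\mathbb R$, with $g^*c-\mu^{-1}c=-f$. To obtain it, set $c=0$ near $v=0$. The equation then determines $c$ near $v=1$. Interpolate in between, and extend by the equation. If $\sigma$ is the volume form of $S^{n-2}$, then
$$\alpha=(a+dc)\wedge\sigma$$
is a smooth closed form on $\widetilde Y$ with $g^*\alpha=\mu^{-1}\alpha$. For $n=2$, $\sigma$ means the function $\pm1$ on $S^0$.

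Embedded arcs with endpoints on $J$ generate $H_1(\Sigma,\bar J)$. So one such arc $\gamma\subset\Sigma'$, perpendicular to $J$ near its ends, has $\int_\gamma a\ne0$. It spins to a smooth sphere $S\subset F$ on which $\alpha$ has nonzero integral. Put $W=S\times[0,\infty)$. Because $\phi$ is the identity near $\partial\Sigma$, all the arcs $\phi^k(\gamma)$ lie in one compact subset of $\Sigma'$. Thus $\pi(W)$ is relatively compact in $Y$.

It remains to improve the regularity. Shrink $Y$ to a relatively compact neighborhood of the closure of $\pi(W)$. Convolve $\alpha$, in the Euclidean coordinates given by $\pi$, with a bump function in $\mathcal C_M$ of integral 1 and small support. This preserves closedness, equivariance and the integral over $\partial W$.

Next approximate $e^{2\pi iv}$ uniformly on $Y$ by a polynomial. Let $2\pi\tau$ be the branch of its argument close to $2\pi v$. Finally, make $\partial W$ analytic by a small isotopy, add a constant to $\tau$, and normalize $\alpha$. ∎

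**The model form.** Choose $\chi\in\mathcal C_M$ with compact support in $Y$, equal to 1 near the closure of $\pi(W)$. Let $G$ be a smooth function on $\mathbb R$ with
$$G(0)=1,\qquad G(v+1)=\mu^{-1}G(v).$$
On $\mathbb R^{m-1}\times\mathbb R$, with coordinates $(x,u)$, define
$$\Omega_G=\chi(x)\,G(u-\tau)\,\alpha .$$
Here $\tau$ and $\alpha$ are evaluated at any lift of $x$. Changing the lift by $g$ multiplies the last two factors by $\mu$ and $\mu^{-1}$, so $\Omega_G$ is well defined. The translation $u\mapsto u+1$ multiplies it by $\mu^{-1}$.

The map $(\pi,\tau)$ embeds $\widetilde Y$ in $\mathbb R^{m-1}\times\mathbb R$. Let $V$ be the image of $W$. It is a properly embedded copy of $S^{n-1}\times[0,\infty)$ in $\{u\ge1\}$, with analytic boundary. On $V$ the quantity $u-\tau$ is an integer. We have
$$\int_{\partial V}\Omega_G=1,\qquad d\Omega_G=G'(u-\tau)\,d(u-\tau)\wedge\alpha\quad\text{where $\chi=1$ locally}.\tag{2}$$

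What remains is to compress the end of $V$ to a point without leaving the given class. For a nonquasianalytic sequence we shall use
$$r_k=\sum_{l>k}\frac1{l\nu_l},\qquad w(\xi)=\sum_{k\ge1}\log^+\frac{\xi}{\nu_k}.$$
Note that $\xi^k\le M_ke^{w(\xi)}$ for all $k$.

## 4. Critical disks

For Theorem 1(b) we choose $G$ to be a finite sum of exponentials and reparametrize $u$. In a Gevrey class, $u=t^{-b}$ with $b$ large would do. The following lemma provides a substitute in general.

**Lemma 3.** *Let $\mathcal C_M$ be nonquasianalytic. Fix finitely many complex numbers $c$ with $\operatorname{Re}c>0$, and fix positive numbers $\varepsilon_0,\varepsilon_1,\dots$. There are a decreasing analytic diffeomorphism $\psi$ of $(0,\infty)$ and a constant $B$ such that, for each $c$ and all $i,k\geq 0$,*
$$|\partial_t^ke^{-c\psi(t)}|\le\varepsilon_iB^kk!\,M_k\qquad(0<t\le2^{-i}).$$

*Proof.* Put $K_j=\lceil(3/2)^j\rceil$ and $1/\delta_j=\min\{\nu_{K_j},(j+1)^2\}$. The sequence $\delta_j$ is nonincreasing, and $\sum\delta_j<\infty$ by Cauchy condensation. Moreover
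$$w(1/\delta_j)\le 2K_j\log(j+1)=o(2^j).$$
Choose $t_j\downarrow0$ with $t_j-t_{j+1}\ge2\delta_j$. Such a sequence may tend to zero as slowly as we please. Define
$$\psi(z)=\sum_{l\ge0}\frac{2^l}{1+\exp((z-t_l)/\delta_l)}.$$

Let $t\in[t_{j+1},t_j]$ and $|z-t|\le\delta_{j+1}$. For $l\le j+1$ the exponential has positive real part, so the $l$th term has modulus at most $2^l$. For $l\ge j+2$ we have
$$\operatorname{Re}(z-t_l)\ge(l-j-1)\delta_l,$$
so the term has modulus at most $2^{l+1}e^{-(l-j-1)}$. Thus $\psi$ is holomorphic on this disk, and $|\psi|\le C2^j$ there. The $j$th term shows that $\psi(t)\ge2^{j-1}$. The upper bounds with $j=0$ also apply for $t\ge t_0$. Since each term has negative derivative on the real axis, $\psi$ is a decreasing analytic diffeomorphism of $(0,\infty)$.

By Cauchy's estimate for $\psi'$, there is $\kappa>0$, depending only on the numbers $c$, such that
$$\operatorname{Re}(c\psi(z))\ge\kappa2^j\quad\text{for }|z-t|\le\kappa\delta_{j+1}.$$
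A second application of Cauchy's estimate gives
$$|\partial_t^ke^{-c\psi(t)}|\le k!\,(\kappa\delta_{j+1})^{-k}e^{-\kappa2^j}\le\theta_j\,\kappa^{-k}k!\,M_k,$$
where $\theta_j=\exp(w(1/\delta_{j+1})-\kappa2^j)$. The numbers $\theta_j$ tend to zero and do not depend on the choice of the $t_j$. Choose $j_0<j_1<\cdots$ with $\theta_j\le\varepsilon_i$ for $j\ge j_i$. Then choose the $t_j$ so that $t_{j_i}\ge2^{-i}$. ∎

**Proof of Theorem 1(b).** We first pass to a smaller class. Put
$$\nu'_k=\max\Bigl\{1,\ \max_{l\le k}\nu_l\sqrt{r_{l-1}}\Bigr\}.$$
Then $\nu_k'/\nu_k\to0$, and
$$\sum_k\frac1{k\nu'_k}\le\sum_k\frac{r_{k-1}-r_k}{\sqrt{r_{k-1}}}<\infty .$$
So the class $\mathcal C_{M'}$ is nonquasianalytic, and $B^kM'_k=O(M_k)$ for every $B$. Construct the model of §3 in $\mathcal C_{M'}$, with
$$G(v)=\mu^{-v}\Bigl(1+\frac{\log\mu}{2\pi}\sin2\pi v\Bigr).$$
The derivative $G'$ vanishes at the integers. By (2), $d\Omega_G$ vanishes on $V$. Moreover
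$$\Omega_G=\sum_{l=-1}^1e^{-c_lu}\eta_l,\qquad c_l=\log\mu-2\pi il .$$
Here $\eta_l$ is a constant multiple of $\chi e^{c_l\tau}\alpha$. It is a compactly supported complex form on $\mathbb R^{m-1}$ of class $\mathcal C_{M'}$.

Let $q(x,t)=x/t$ for $t>0$. On the slab $2^{-i-1}\le t\le2^{-i}$, the coefficients of $q^*\eta_l$ have compact support and belong to $\mathcal C_{M'}$. Their derivatives of order $k$ are therefore bounded by $C_i\,k!\,M_k$ for some $C_i$. Take $\psi$ from Lemma 3 with $\varepsilon_i=2^{-i}/C_i$. The map
$$\Theta(x,t)=(x/t,\psi(t))$$
is an analytic diffeomorphism of $\{t>0\}$ onto $\{u>0\}$. Define
$$\omega=\Theta^*\Omega_G=\sum_le^{-c_l\psi(t)}q^*\eta_l\quad(t>0),\qquad\omega=0\quad(t\le0).$$

By Leibniz' rule and the inequality $M_jM_{k-j}\le M_k$, the derivatives of order $k$ of $\omega$ on the $i$th slab are at most $C2^{-i}(2B)^kk!\,M_k$. Here we take $B\ge1$, and $B$ and $C$ are independent of $i$. Hence $\omega\in\mathcal C_M$, and $\omega$ is flat on $\{t=0\}$.

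The inverse of $\Theta$ is $(x,u)\mapsto(tx,t)$ with $t=\psi^{-1}(u)$. Since $x$ is bounded on $V$, the end of $\Theta^{-1}(V)$ converges to the origin. So $D=\Theta^{-1}(V)\cup\{0\}$ is the one-point compactification of $S^{n-1}\times[0,\infty)$, and it is a nearly smooth disk. The form $d\omega$ vanishes on $D$, and $\int_{\partial D}\omega=1$ by (2). ∎

## 5. Flat disks

For Theorem 2(b) we need cutoff functions at every scale, and these have large derivatives. We pay for them by passing through many periods of the model. To reach the exponent $m$, the periods must be packed so that they fill volume. Assume throughout this section that $\sum\nu_k^{-m}<\infty$.

**Mollifiers.** We first compute the cost of smoothing at scale $3^{-j}$.

**Lemma 4.** *Let $0<\varepsilon<1/2$. There are smooth probability densities $\rho_j$ and smooth vector fields $X_j$ on $\mathbb R^m$, supported in the ball of radius $\varepsilon3^{-j}$, with $\operatorname{div}X_j=\rho_{j+1}-\rho_j$. They satisfy*
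$$\|\partial^a\rho_j\|_{L^1},\ \|\partial^aX_{j,i}\|_{L^1}\le e^{E_j}2^kk!\,M_k\qquad(k=|a|),$$
*where $E_j$ is nondecreasing and $\sum E_j3^{-jm}<\infty$. If $\nu_k=k^{1/d}$, then $E_j=O(3^{jd})$.*

*Proof.* Hardy's inequality [9, Theorem 331] gives
$$\sum_k r_k^m\le m^m\sum_k\nu_k^{-m}<\infty .$$
Put $\delta_j=\varepsilon3^{-j}/m$, and let $K_j$ be the least positive integer with $r_{K_j}\le\delta_j$. Set
$$a_k=\min\{\delta_j/K_j,\ 1/(k\nu_k)\},\qquad\text{so that }\sum_ka_k\le2\delta_j .$$
As in [13, §1.3], let $\varphi_j$ be the infinite convolution of the uniform densities on $[-a_k/2,a_k/2]$. It is supported in $[-\delta_j,\delta_j]$, and $\|\varphi_j^{(k)}\|_{L^1}\le2^k/(a_1\cdots a_k)$. We have
$$\frac1{a_k}\le k\nu_k\,\max\Bigl\{1,\frac{K_j}k\Bigr\}\max\Bigl\{1,\frac1{\delta_j\nu_k}\Bigr\}.$$
Since $K^K/K!\le e^K$, it follows that
$$\|\varphi_j^{(k)}\|_{L^1}\le e^{H_j}2^kk!\,M_k,\qquad H_j=K_j+w(1/\delta_j).$$

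Interchanging the order of summation gives
$$\sum_jK_j3^{-jm}\le C+C\sum_k r_k^m,\qquad\sum_jw(1/\delta_j)3^{-jm}\le C\sum_k\nu_k^{-m}.$$
If $\nu_k=k^{1/d}$, then $r_k\le Ck^{-1/d}$ and $w(\xi)\le\xi^d/d$, so $H_j=O(3^{jd})$.

Let $\rho_j(x)=\prod_i\varphi_j(x_i)$. Let $U_j$ be the compactly supported primitive of $\varphi_{j+1}-\varphi_j$, and put
$$X_{j,i}=\varphi_{j+1}(x_1)\cdots\varphi_{j+1}(x_{i-1})\,U_j(x_i)\,\varphi_j(x_{i+1})\cdots\varphi_j(x_m).$$
The divergence telescopes to $\rho_{j+1}-\rho_j$. The bounds hold with $E_j=mH_{j+1}$. ∎

**A chain of cubes.** Let $N_j$ be positive integers with $\sum N_j3^{-jm}<\infty$. Put
$$R_j=\sum_{i\ge j}N_i3^{-im},$$
and let $\ell_j$ be the least integral power of 3 with $\ell_j\ge R_j^{1/m}$. Then $\ell_j3^j$ is an odd positive integer, and $\ell_j\downarrow0$.

*Stage $j$* is a box $[0,\ell_j]^{m-1}\times[h_j,h_{j+1}]$ divided into cubes of side $3^{-j}$, with $h_0=0$. It has $2L_j$ horizontal layers, where $L_j$ is the least positive odd integer for which the box contains at least $N_j$ cubes. Its height satisfies
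$$2\cdot3^{-j}\le h_{j+1}-h_j\le N_j3^{-jm}\ell_j^{1-m}+4\cdot3^{-j}\le m\bigl(R_j^{1/m}-R_{j+1}^{1/m}\bigr)+4\cdot3^{-j}.$$
So the stages from $j$ onward lie in a cube of side $C\ell_j$. They shrink to a point $p$ on the last coordinate axis.

A box with an odd number of cubes along each edge can be traversed from one corner cube to the opposite one, passing through faces and visiting each cube once. This follows by induction on the dimension. Traverse the lower half of each stage in this way, starting at the axis. Then traverse the upper half, returning to the axis. We obtain cubes $Q_0,Q_1,\dots$ with disjoint interiors that converge to $p$. Consecutive cubes meet in a face of the smaller one.

Let $\Delta\subset\mathbb R^{m-1}$ be a closed ball centered at 0 that contains $\overline Y$ in its interior. We thread a smooth tube
$$\Phi:\Delta\times[0,\infty)\to\mathbb R^m$$
through the chain, so that $\Delta\times(k,k+1)$ is embedded in the interior of $Q_k$. Near $\Delta\times\{k\}$ we prescribe $\Phi$ to be an orientation-preserving similarity that respects the coordinate directions. It crosses the common face of $Q_{k-1}$ and $Q_k$ perpendicularly at its center, and its ratio is a fixed small multiple of the side of that face. For $k=0$ we use the bottom face of $Q_0$.

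Up to translation and dilation there are only finitely many possible combinations of a cube with its entrance and exit data. For each combination choose one embedding of $\Delta\times[0,1]$ that joins the data. It exists because $SO(m)$ is connected. Thus $\Phi$ is an embedding assembled from a finite list of pieces, and *this list does not depend on the numbers $N_j$*.

**Proof of Theorem 2(b).** Take $G$ in §3 to be constant near each integer. Multiply $\Omega_G$ by a smooth function of $u$ that is 0 for $u\le1/4$ and 1 for $u\ge1/2$. By (2), the product is closed on a neighborhood of $V$ of uniform width. Push it forward by $\Phi$ and extend it by zero. Call the result $\omega^0$, and put
$$\beta=d\omega^0,\qquad D=\Phi(V)\cup\{p\}.$$
Then $D$ is an embedded disk, smooth except at $p$.

The finiteness of the list gives constants $C$ and $0<\varepsilon<1/2$, independent of the $N_j$, with the following properties.

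(i) On stage $j\ge1$ we have $|\omega^0|+|\beta|\le C3^{jm}\mu^{-N_{j-1}}$.

(ii) If $x\in D$ lies in stage $j$, then $\beta=0$ on the ball of radius $4\varepsilon3^{-j}$ about $x$.

Take $\rho_j,X_j,E_j$ from Lemma 4 for this $\varepsilon$. Now fix
$$N_j=\lceil\Lambda(E_j+j+1)\rceil,$$
with $\Lambda$ large. The condition $\sum N_j3^{-jm}<\infty$ holds, and $\partial D$ lies in stage 0.

Let $\beta_j$ equal $\beta$ on $\{x_m\ge h_{j+1}\}$ and zero elsewhere. For large $\Lambda$, (i) shows that $\omega^0$ and $\beta$ are bounded and that
$$\|\beta_j\|_{L^\infty}\le C2^{-j}e^{-E_j}.\tag{3}$$
In particular the point $p$ is removable, so $\beta=d\omega^0$ holds in the sense of distributions on all of $\mathbb R^m$.

Let $\iota_i$ denote contraction with the $i$th coordinate vector, and define
$$P_j\eta=\sum_iX_{j,i}*\iota_i\eta .$$
Cartan's formula gives $dP_j\eta+P_jd\eta=(\rho_{j+1}-\rho_j)*\eta$. Our form is
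$$\omega=\rho_0*\omega^0+\sum_{j\ge0}P_j\beta_j .$$
By Lemma 4 and (3), the derivatives of order $k$ of $P_j\beta_j$ are bounded by $C2^{-j}2^kk!\,M_k$. So $\omega$ belongs to $\mathcal C_M$ and has compact support.

Let $x\in D$ lie in stage $i$. For $j\le i-2$, the whole of stage $j+1$ lies between $x$ and the hyperplane $\{x_m=h_{j+1}\}$. Hence $\beta_j=\beta$ within distance $2\cdot3^{-j-1}$ of $x$, and this distance exceeds $\varepsilon3^{-j}$. Near $x$ we therefore have
$$dP_j\beta_j=(\rho_{j+1}-\rho_j)*\beta .$$
These terms telescope. With $i'=\max\{i-1,0\}$ we obtain, near $x$,
$$d\omega=\rho_{i'}*\beta+\sum_{j\ge i'}dP_j\beta_j .$$
All kernels on the right are supported in the ball of radius $3\varepsilon3^{-i}$. By (ii), every term vanishes within $\varepsilon3^{-i}$ of $x$. Thus $d\omega=0$ near $D\setminus\{p\}$, and $d\omega$ is flat at $p$ by continuity.

By (ii) with $j=0$, all the terms $P_j\beta_j$ vanish on $\partial D$, and $\omega^0$ is closed in the $4\varepsilon$-neighborhood of $\partial D$. Therefore
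$$\int_{\partial D}\omega=\int_{\partial D}\rho_0*\omega^0=\int_{\partial D}\omega^0=1 .$$
Finally, a small isotopy supported near $\partial D$, inside the region where $d\omega=0$, makes $\partial D$ analytic. It does not change the integral. ∎

**Proof of Theorem 3(b).** Let $\nu_k=k^{1/d}$ with $n+1\le d<m$. In the preceding construction
$$N_j\le C3^{jd},\qquad \ell_j3^j\le C3^{jd/m}.$$
So stage $j$ has at most $N_j+4(\ell_j3^j)^{m-1}\le C3^{jd}$ cubes.

After an integer translation in $u$, each piece $V\cap\{k\le u\le k+1\}$ lies in one fixed compact subset of an $(n+1)$-manifold. This manifold is the graph of $\tau$ over $Y\cap\mathbb R^{n+1}$. Hence for $j\le i$ the part of $D$ in a cube of stage $j$ is covered by $C3^{(i-j)(n+1)}$ balls of radius $3^{-i}$. The stages from $i$ onward lie in a cube of side $C\ell_i$. It follows that
$$N(D,3^{-i})\le C\sum_{j\le i}3^{jd+(i-j)(n+1)}+C(\ell_i3^i)^m\le C(i+1)3^{id}.$$
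So the upper box dimension of $D$ is at most $d$. By Theorem 3(a), its lower box dimension is at least $d$. ∎

## 6. Domains of integration

Harrison [10, §3] asks which topological submanifolds can serve as domains of integration for smooth forms. A disk from Theorem 2(b) is excluded by a single form, however the integral is defined.

**Corollary.** *For $2\le n\le m-2$ there is a nearly smooth disk $D\subset\mathbb R^m$ with the following properties.*

(a) *No functional $I$ on smooth $n$-forms, continuous or not, both vanishes on the forms flat on $D$ and satisfies $I(d\omega)=\int_{\partial D}\omega$ for all smooth $\omega$.*

(b) *No de Rham current supported in $D$ has boundary $\partial D$.*

(c) *Some compactly supported smooth closed $n$-form is flat on $D$ but is not a uniform limit of smooth closed forms vanishing near $D$.*

*Proof.* Take $D$ and $\omega$ from Theorem 2(b). Part (a) is immediate. Part (b) follows because a compactly supported distribution annihilates every function flat on its support [13, Theorem 2.3.3].

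For (c), fix a smooth chain $T$ bounded by $\partial D$. The boundary $\partial D$ also bounds smooth chains in every neighborhood of $D$. So a closed form vanishing near $D$ has integral zero over $T$. On the other hand, $\int_Td\omega=1$. ∎

By (b), simplicial chains whose supports shrink to $D$ cannot converge in any of the natural norms of [10] to a chain with boundary $\partial D$. Part (c) shows that the planar approximation theorem of [6] for smooth divergence-free fields has no analogue for closed forms of intermediate degree.

*Remark.* The disks constructed here have Hausdorff dimension $n$. Box dimension therefore cannot be replaced by Hausdorff dimension in Theorem 3(a). We have not shown that Theorem 3(a) is sharp in the range $n<d<n+1$.

## References

1. V. I. Arnold and B. A. Khesin, *Topological methods in hydrodynamics*, Springer, 1998.
2. S. M. Bates, *Toward a precise smoothness hypothesis in Sard's theorem*, Proc. Amer. Math. Soc. **117** (1993), 279–283.
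3. E. Bierstone and P. D. Milman, *Resolution of singularities in Denjoy–Carleman classes*, Selecta Math. **10** (2004), 1–28.
4. J.-P. Brasselet and M. J. Pflaum, *On the homology of algebras of Whitney functions over subanalytic sets*, Ann. of Math. **167** (2008), 1–52.
5. M. Czapla and W. Pawłucki, *Strict $C^1$-triangulations in o-minimal structures*, Topol. Methods Nonlinear Anal. **52** (2018), 739–747.
6. G. Del Nin and B. Wu, *Approximation of divergence-free vector fields vanishing on rough planar sets*, arXiv:2409.09880.
7. T. K. Dey, A. N. Hirani and B. Krishnamoorthy, *Optimal homologous cycles, total unimodularity, and linear programming*, SIAM J. Comput. **40** (2011), 1026–1044.
8. H. Federer, *Geometric measure theory*, Springer, 1969.
9. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge Univ. Press, 1952.
10. J. Harrison, *Stokes' theorem for nonsmooth chains*, Bull. Amer. Math. Soc. **29** (1993), 235–242.
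11. J. Harrison and A. Norton, *The Gauss–Green theorem for fractal boundaries*, Duke Math. J. **67** (1992), 575–588.
12. J. Hass, J. Snoeyink and W. P. Thurston, *The size of spanning disks for polygonal curves*, Discrete Comput. Geom. **29** (2003), 1–17.
13. L. Hörmander, *The analysis of linear partial differential operators I*, 2nd ed., Springer, 1990.
14. A. Julia, *A generalized Stokes' theorem on integral currents*, arXiv:1901.01782.
15. G. Kalai, *Enumeration of $\mathbb Q$-acyclic simplicial complexes*, Israel J. Math. **45** (1983), 337–351.
16. A. P. Morse, *The behavior of a function on its critical set*, Ann. of Math. **40** (1939), 62–70.
17. A. Norton, *Functions not constant on fractal quasi-arcs of critical points*, Proc. Amer. Math. Soc. **106** (1989), 397–405.
18. D. Rolfsen, *Knots and links*, Publish or Perish, 1976.
19. J.-P. Rolin, P. Speissegger and A. J. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. **16** (2003), 751–777.
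20. H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. **1** (1935), 514–517.
21. H. Whitney, *Geometric integration theory*, Princeton Univ. Press, 1957.
22. R. Züst, *Integration of Hölder forms and currents in snowflake spaces*, Calc. Var. Partial Differential Equations **40** (2011), 99–124.
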